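\documentclass{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\x}{{\bf x}}

\begin{document}

\title{Orthogonality and Reality for Eigenvectors of Tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 15A18; Secondary 14M12, 14P05, 15A69}
\keywords{Tensors, eigenvectors, real algebraic geometry}

\begin{abstract}
The eigenvectors of a real symmetric matrix are orthogonal and real.
For the H-eigenvectors of a symmetric tensor, orthogonality survives as a
resolution of the identity, and it rules out reality: in even order at least
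four, every non-diagonal real symmetric tensor has a non-real eigenvector.
For E-eigenvectors, we characterize symmetry by right angles, and we
determine the eigencompatibility variety in every format.
\end{abstract}

\maketitle

\section{Introduction}

A real symmetric $n\times n$-matrix with distinct eigenvalues has $n$
eigenpoints in $\PP^{n-1}$. They are real, and they are orthogonal. The second
fact is the equation
\begin{equation}\label{eq:matrix}
 \sum_{p}\, \frac{p\otimes p}{p_1^2+\cdots+p_n^2}\,\,=\,\,\sum_{i=1}^n e_i\otimes e_i ,
\end{equation}
where $p$ runs over the eigenpoints. If the matrix is not symmetric, then both
properties may fail, but its left and right eigenvectors still form dual bases.
We examine what becomes of these facts for tensors.

Let $n\geq 2$, let $S=\CC[x_1,\ldots,x_n]$, and write $S_j$ for the forms of
degree $j$. Contracting a tensor $A\in(\CC^n)^{\otimes d}$ with
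$\x=(x_1,\ldots,x_n)$ in its last $d-1$ indices gives a tuple
$\psi=(\psi_1,\ldots,\psi_n)$ in $(S_{d-1})^n$, and every tuple arises in this
way. A symmetric tensor is identified with the form $\phi=A(\x,\ldots,\x)$, and
then $\psi=\frac1d\nabla\phi$. Following Abo, Seigal and Sturmfels \cite{ASS},
the {\em $\ell^{\rm th}$ eigenpoints} of $A$ are the solutions in $\PP^{n-1}$ of
\begin{equation}\label{eq:rank}
{\rm rank}\begin{pmatrix} x_1^\ell & x_2^\ell &\cdots & x_n^\ell\\
\psi_1(\x)&\psi_2(\x)&\cdots&\psi_n(\x)\end{pmatrix}\,\,\leq\,\,1 .
\end{equation}
The two standard cases were introduced by Lim \cite{Lim} and Qi \cite{Qi}. We
speak of {\em E-eigenpoints} when $\ell=1$ and of {\em H-eigenpoints} when
$\ell=d-1$. Qi reserves the letter H for real solutions, but we allow complex
ones. The numbers of these points for a generic tensor, symmetric or not, are
respectively
\[
 D\,=\,1+(d-1)+\cdots+(d-1)^{n-1}\qquad\hbox{and}\qquad N\,=\,n(d-1)^{n-1}.
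\]

Section 6 of \cite{ASS} asks whether all $D$ E-eigenpoints of a symmetric tensor
can be real. Kozhasov \cite{Koz} proved that they can, for all $n$ and $d$. Much
less is known for H-eigenpoints, whose eigenvalues are the roots of the
characteristic polynomial. Their study over $\RR$ is proposed by Galuppi,
Gesmundo, Turatti and Venturello \cite[\S 1]{GGTV}. Our main result is that
here the answer is reversed. For every $n\geq 2$ and every even $d\geq 4$,
{\em no} real symmetric tensor has $N$ distinct real eigenvalues, although a
non-symmetric tensor can have $N$ real eigenpoints. Thus symmetry, which forces
reality for matrices, prevents it for tensors. The cause is an analogue of
(\ref{eq:matrix}).

\begin{example}\label{ex:first}
Let $n=2$, $d=4$ and $\phi=x^2y^2$. The six H-eigenpoints are $(1:0)$, $(0:1)$,
$(1:\pm1)$ and $(1:\pm i)$. At these points the function $x^2y^2/(x^4+y^4)$ has
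the values $0,0,\frac12,\frac12,-\frac12,-\frac12$, whose sum is zero. We will see
that the same function sums to zero over the H-eigenpoints of every binary
quartic that has six of them. On the real line it is non-negative, with only
two zeros. Hence the six points are never all real.
\end{example}

In Section 2 we state our bounds on the number of real H-eigenpoints, and we
construct tensors with many of them. For $n=2$ the bounds are sharp: only $d$ of
the $2d-2$ eigenpoints can be real when $d$ is even. Section 3 extends
(\ref{eq:matrix}) to all symmetric tensors and derives the upper bounds from it.

The last two sections treat orthogonality for E-eigenpoints. Section 4 shows
that the symmetry of a tensor can be read off from right angles in its
eigenconfiguration. Section 5 extends the duality between left and right
eigenvectors to all formats. This settles Conjecture 3.7 and Problem 3.8 in
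\cite{ASS}.

\section{Counting real eigenpoints}

In this section and the next, eigenpoint means H-eigenpoint, and we abbreviate
\[ h\,\,=\,\,x_1^d+x_2^d+\cdots+x_n^d. \]
The $n$ equations $\mu\psi_i(\x)=\lambda x_i^{d-1}$ define a subscheme $X_A$ of
$\PP^{n-1}\times\PP^1$. It avoids $\{\mu=0\}$, so we set $\mu=1$. Its points are
the pairs $(p,\lambda_p)$ of an eigenpoint and its {\em eigenvalue}. If $X_A$ is
finite, then it is a complete intersection of length $N$. We call $A$
{\em regular} if it has exactly $N$ eigenpoints. In that case $X_A$ is reduced.

The {\em characteristic polynomial} of $A$ is the resultant of the forms
$\lambda x_i^{d-1}-\psi_i$. It is monic of degree $N$ in $\lambda$, and it is
homogeneous in $\lambda$ and the entries of $A$ together. For a symmetric tensor
$\phi$, it is the discriminant of $\lambda h-\phi$, up to a constant. The
discriminant hypersurface is reduced of degree $N$, and its general member has a
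single singular point \cite[Chapters 1 and 13]{GKZ}. It does not contain $h$, so
a general line through $h$ meets it in $N$ distinct such members. Hence a
generic symmetric tensor is regular and has $N$ distinct eigenvalues.

A symmetric tensor is {\em diagonal} if it has the form
$a_1x_1^d+\cdots+a_nx_n^d$. Our main result consists of the next two theorems.

\begin{theorem}\label{thm:diagonal}
Let $d\geq4$ be even. All eigenpoints of a real symmetric tensor are real if and
only if the tensor is diagonal, with $a_1,\ldots,a_n$ pairwise distinct.
\end{theorem}

These exceptional tensors have only $n$ eigenpoints, so they are not regular.
Write $M(n,d)$ for the largest number of real eigenpoints of a regular real
symmetric tensor. For even $d$ we set
\begin{equation}\label{eq:nu}
 \nu(n,d)\,\,=\,\,\sum_{s=2}^n\,\Bigl\lfloor \frac s2\Bigr\rfloor
 \binom ns\binom{d/2-1}{s-1}.
\end{equation}

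\begin{theorem}\label{thm:bound}
Let $d\geq 4$ be even. Every regular real symmetric tensor has at least
$\nu(n,d)$ conjugate pairs of non-real eigenpoints. We have
\[ D\,\,\leq\,\, M(n,d)\,\,\leq\,\, N-2\nu(n,d)\,\,<\,\,N. \]
\end{theorem}

For fixed $n$ and $d\to\infty$, the ratio $2\nu(n,d)/N$ tends to
$\lfloor n/2\rfloor/(2^{n-2}n!)$. So, in each dimension, a positive proportion of
the spectrum is always non-real. This is reminiscent of Klein's theorem that at
most one third of the flexes of a plane curve are real. The proofs of both
theorems are given in Section 3.

\begin{corollary}
For even $d\geq 4$, the characteristic polynomial of any real symmetric tensor
has at most $N-2\nu(n,d)$ simple real roots.
\end{corollary}

\begin{proof}
Simple real roots persist under small real perturbations, so we may assume that
the tensor is generic. Then each eigenvalue has a unique eigenpoint, which is
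real if the eigenvalue is. Now apply Theorem \ref{thm:bound}.
\end{proof}

We turn to constructions. Fix $d\geq3$ and distinct real numbers
$a_1,\ldots,a_n$, and put
\[
 T(t,u)\,=\,\prod_{s=1}^{d-1}(t+s\epsilon u)\,-\,t^{d-1}
 \qquad\hbox{and}\qquad B(t,u)\,=\,\int_0^t T(\tau,u)\,d\tau .
\]

\begin{proposition}\label{prop:construct}
The following hold for all sufficiently small $\epsilon>0$.
\begin{itemize}
\item[(a)] A tensor with
$\,\psi_j=a_jx_j^{d-1}+\sum_{k\neq j}(a_j-a_k)T(x_j,x_k)\,$
is regular, and all of its $N$ eigenpoints are real.
\item[(b)] The symmetric tensor
$\,\phi=\sum_j a_jx_j^d+d\sum_{k<j}(a_j-a_k)B(x_j,x_k)\,$
is regular. It has exactly $\sum_{i=1}^n\kappa^{i-1}(d-1)^{n-i}$ real
eigenpoints, where $\kappa=1$ for even $d$ and $\kappa=2$ for odd $d$.
\end{itemize}
\end{proposition}

\begin{proof}
For $\epsilon=0$ the only eigenpoints are $e_1,\ldots,e_n$. For small $\epsilon$
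the eigenpoints form a projective variety that lies in small balls around these
points. Such a variety is finite, so it has at most $N$ points. It therefore
suffices to locate $(d-1)^{n-1}$ eigenpoints near each $e_i$.

We begin with (b). Writing $B_u=\partial B/\partial u$, the $j^{\rm th}$ equation
of $X_\phi$ is
\[
 (a_j-\lambda)x_j^{d-1}+\sum_{k<j}(a_j-a_k)T(x_j,x_k)
 +\sum_{k>j}(a_k-a_j)B_u(x_k,x_j)\,\,=\,\,0.
\]
Both $T$ and $B_u/\epsilon$ are forms of degree $d-1$ in $t$ and $\epsilon u$. The
first is divisible by $\epsilon u$. In the second, the coefficient of $t^{d-1}$
is $d/2$. Fix $i$, write $\epsilon=\delta^{d-1}$, and substitute
\[
 x_i=1,\quad \lambda=a_i+y_i,\quad x_j=\delta y_j\ \ (j<i),\quad
 x_j=\epsilon y_j\ \ (j>i).
\]
Divide the $j^{\rm th}$ equation by $\epsilon$ if $j<i$, and by $\epsilon^{d-1}$
if $j>i$. The resulting equations are polynomial in $\delta,y_1,\ldots,y_n$. For
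$\delta=0$ they generate the same ideal as
\[
 y_i,\qquad y_j^{d-1}-\frac d2\ \ (j<i),\qquad \prod_{s=1}^{d-1}(y_j+s)\ \ (j>i).
\]
This system has $(d-1)^{n-1}$ simple solutions, and $\kappa^{i-1}(d-1)^{n-i}$ of
them are real. By the Implicit Function Theorem they extend to small $\delta>0$,
and each stays real or non-real. For (a) we substitute $x_j=\epsilon y_j$ for all
$j\neq i$. The same computation gives $y_i$ and $\prod_s(y_j+s)$ for all
$j\neq i$, so all solutions are real.
\end{proof}

Part (b) also supplies the polynomials requested in \cite[Problem 2.4]{ASS} for
$\ell=d-1$. In two cases it attains the maximum.

\begin{corollary}\label{cor:exact}
For cubics we have $M(n,3)=N$. For binary forms of degree $d\geq3$ we have
$M(2,d)=d$ if $d$ is even, and $M(2,d)=d+1$ if $d$ is odd.
\end{corollary}

The lower bounds are those in Proposition \ref{prop:construct}(b). The upper
bound for $n=2$ is proved in the next section. For $n\geq3$, the lower bound $D$
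in Theorem \ref{thm:bound} need not be sharp.

\begin{example}[$n=3$, $d=4$]
Here $D=13$, $N=27$ and $\nu=3$. We claim that $17\leq M(3,4)\leq 21$. For
$0<\epsilon\ll\eta\ll1$, consider
\[
 \phi\,=\,2x^4+y^4+\epsilon\,(2y^2z^2+xy^2z+xyz^2+\eta x^2y^2+\eta x^2z^2).
\]
Real eigenpoints are critical points of $\phi/h$. In the standard chart at each
$e_i$, we subtract the constant $\phi(e_i)$ from $\phi/h$, scale both coordinates
by $\sqrt\epsilon$, and divide by $\epsilon^2$. The three limits for
$\epsilon\to0$ are
\[
 \eta(y^2+z^2)-y^4-2z^4,\quad x^4-z^4+2z^2+xz+\eta x^2,\quad
 2x^4+y^4+2y^2+xy+\eta x^2.
\]
The first has nine non-degenerate real critical points. For $\eta=0$, the
critical points of the other two are given by the roots of $x(256x^8-16x^2+1)$
and $x(2048x^8+32x^2-1)$. These have five and three real roots, all simple. The
resulting $17$ points persist for $\phi$, and for the regular tensors near
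$\phi$.
\end{example}

Our method needs the sign of $h$ to be under control, and it leaves the
following questions open.

\begin{problem}
Let $n\geq3$. Is $M(n,d)<N$ for all odd $d\geq5$? Does $M(n,d)/N$ tend to $1/n$
for $d\to\infty$, as it does when $n=2$?
\end{problem}

\section{A resolution of the identity}

The next theorem holds over $\CC$ and for every order $d\geq2$. Its case $d=2$ is
the orthogonality relation (\ref{eq:matrix}).

\begin{theorem}\label{thm:identity}
Let $\phi$ be a regular symmetric tensor. Then $h$ vanishes at none of its
eigenpoints, and the sum over all eigenpoints satisfies
\begin{equation}\label{eq:identity}
 \sum_p\,\frac{p^{\otimes d}}{h(p)}\,\,=\,\,(d-1)^{n-1}\sum_{i=1}^n e_i^{\otimes d}.
\end{equation}
Furthermore, if a monomial $\x^\alpha$ of degree $d$ involves at least $k+2$
variables, where $k\geq0$, then
\begin{equation}\label{eq:higher}
 \sum_p\,\lambda_p^k\,\frac{p^\alpha}{h(p)}\,\,=\,\,0 .
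\end{equation}
\end{theorem}

We obtain these relations by differentiating the power sums of the eigenvalues.
The first power sum was computed by Qi \cite{Qi}. The higher ones are studied in
\cite{CD, HHLQ}, and the divisibility of exponents used below is familiar from
their trace formulas.

\begin{proof}
Let $p$ be an eigenpoint, and let $H$ be the Hessian matrix of $\phi-\lambda_ph$
at $p$. Euler's relation gives $p^TH=0$. Since $X_\phi$ is reduced, the Jacobian
matrix $\bigl(H\mid-\nabla h(p)\bigr)$ of its equations has rank $n$.
Multiplying by $p^T$ on the left yields $(0\mid-d\,h(p))$. Hence $h(p)\neq0$.

The pairs $(p,\lambda_p)$ vary holomorphically with $\phi$. Consider the tensor
$\phi+t\x^\alpha$. By Euler's relation, the form
$\phi+t\x^\alpha-\lambda_p(t)h$ vanishes at $p(t)$. We differentiate this at
$t=0$. The term with $p'(0)$ drops out because $\phi-\lambda_ph$ is singular at
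$p$. Writing $\phi=\sum_\alpha c_\alpha\x^\alpha$, we get the usual first-order
perturbation formula
$\partial\lambda_p/\partial c_\alpha=p^\alpha/h(p)$.

Let $P_k$ be the $k^{\rm th}$ power sum of the roots of the characteristic
polynomial. This is a homogeneous polynomial of degree $k$ in the $c_\alpha$. It
equals $\sum_p\lambda_p^k$ for generic $\phi$, and hence for all regular $\phi$.
Therefore
\begin{equation}\label{eq:gradient}
 \frac{\partial P_{k+1}}{\partial c_\alpha}\,\,=\,\,
 (k+1)\sum_p\lambda_p^k\,\frac{p^\alpha}{h(p)} .
\end{equation}
Multiplying the variables by arbitrary $d^{\rm th}$ roots of unity fixes $h$, so
it does not change the eigenvalues. Thus $P_{k+1}$ is invariant under these
substitutions. If $c_{\alpha_0}c_{\alpha_1}\cdots c_{\alpha_k}$ occurs in
$P_{k+1}$, then all coordinates of $\alpha_0+\cdots+\alpha_k$ must be divisible
by $d$. These coordinates add up to $(k+1)d$, so at most $k+1$ of them are
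non-zero. Hence $P_{k+1}$ does not depend on $c_\alpha$ when $\x^\alpha$ involves
$k+2$ or more variables. Together with (\ref{eq:gradient}), this proves
(\ref{eq:higher}).

In particular, $P_1$ is a linear combination of the coefficients of
$x_1^d,\ldots,x_n^d$. It is invariant under permuting the variables, and
$P_1(h)=N$. So it is $(d-1)^{n-1}$ times the sum of these coefficients. Now
(\ref{eq:identity}) is the case $k=0$ of (\ref{eq:gradient}).
\end{proof}

For binary tensors, the relation (\ref{eq:identity}) is the only constraint. The
corresponding statement for E-eigenpoints is \cite[Theorem 2.7]{ASS}.

\begin{proposition}
A set of $2d-2$ points in $\PP^1$ is the set of eigenpoints of a symmetric tensor
of order $d$ if and only if it avoids $\{h=0\}$ and satisfies
{\rm(\ref{eq:identity})}.
\end{proposition}

\begin{proof}
It remains to prove the if direction. We use the coordinate $t=x/y$, so
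$h=t^d+1$. Let $R(t)$ be the dehomogenization of the binary form that defines our
points. For each root $a$ of $h$, the function $1/(t-a)$ equals $g/h$ for some
$g\in S_d$. Pairing (\ref{eq:identity}) with $g$ gives
$R'(a)/R(a)=(d-1)/a=h''(a)/h'(a)$. This says that $R/h^2$ has residue zero at
$a$. Since ${\rm deg}(R)\leq2d-2$, the function $R/h^2$ has a primitive $\phi/h$
with ${\rm deg}(\phi)\leq d$. Then $R=\phi'h-\phi h'$, which is a non-zero
multiple of the determinant in (\ref{eq:rank}).
\end{proof}

To count non-real points we need a supply of functions on $X_A$.

\begin{lemma}\label{lem:koszul}
Let $A$ be regular. No non-zero form of bidegree $(a,b)$ with $a\leq d-2$ and
$b\leq n-1$ vanishes on $X_A\subset\PP^{n-1}\times\PP^1$.
\end{lemma}

\begin{proof}
The ideal sheaf of the reduced scheme $X_A$, twisted by $(a,b)$, has a Koszul
resolution. Its $j^{\rm th}$ term is a sum of copies of
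$\mathcal L_j=\mathcal O(a-j(d-1),\,b-j)$, for $j=1,\ldots,n$. It suffices to show
that $H^{j-1}(\mathcal L_j)=0$. The first degree is negative, so the factor
$\PP^{n-1}$ has cohomology in degree $n-1$ only. By the K\"unneth formula, this
settles all $j<n$. For $j=n$ we use $H^0(\PP^1,\mathcal O(b-n))=0$.
\end{proof}

The next argument exhibits an isotropic subspace for Hermite's quadratic form.
It is modeled on the way Petrovsky \cite{Pet} used the Euler--Jacobi formula.

\begin{proof}[Proof of Theorem \ref{thm:bound}]
The lower bound is Proposition \ref{prop:construct}(b). Let $\phi$ be regular and
real. Since $h$ is positive on $\RR^n\backslash\{0\}$, we can represent the
eigenpoints by vectors with $h(p)=1$, so that real points have real vectors and
conjugate points have conjugate vectors.

Let $W$ be the real span of all monomials $\lambda^k\x^\alpha$ where $\x^\alpha$
has degree $d/2$ and involves at least $2k+2$ variables. There are
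$\binom ns\binom{d/2-1}{s-1}$ monomials $\x^\alpha$ in exactly $s$ variables, and
each allows $\lfloor s/2\rfloor$ values of $k$. Hence
${\rm dim}(W)=\nu(n,d)$, which is positive for $d\geq4$. The product of two
generators $\lambda^k\x^\alpha$ and $\lambda^l\x^\beta$ involves at least
$2\max(k,l)+2\geq k+l+2$ of the $x_i$. Thus (\ref{eq:higher}) implies
\begin{equation}\label{eq:squares}
 \sum_p g(p,\lambda_p)^2\,\,=\,\,0\qquad\hbox{for all}\ \,g\in W.
\end{equation}
Suppose there are fewer than $\nu(n,d)$ conjugate pairs. Requiring $g$ to take
real values on one pair is a single linear condition on $W$. So some non-zero
$g\in W$ is real on all of $X_\phi$. By (\ref{eq:squares}), it vanishes on
$X_\phi$. But $g$ has degree $d/2\leq d-2$ in $\x$, and degree less than $n$ in
$\lambda$. This contradicts Lemma \ref{lem:koszul}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exact}]
For even $d$ we have $\nu(2,d)=d/2-1$, so $M(2,d)\leq d$. For odd $d\geq5$ we
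write $h=(x+y)h_1$, where $h_1$ is positive on $\RR^2\backslash\{0\}$. Let $W$ be
the space of real forms of degree $(d-1)/2$ that are divisible by $xy$. Pairing
(\ref{eq:identity}) with $(x+y)g^2$ gives $\sum_pg(p)^2/h_1(p)=0$ for $g\in W$.
The previous proof, with $h_1$ in place of $h$, yields
${\rm dim}(W)=(d-3)/2$ conjugate pairs. Hence $M(2,d)\leq d+1$.
\end{proof}

We now drop the regularity assumption. We shall use Greuel's theorem \cite{Gre}:
in a deformation of a quasi-homogeneous isolated hypersurface singularity with
constant Milnor number, the multiplicity is constant.

\begin{proof}[Proof of Theorem \ref{thm:diagonal}]
The eigenpoints of a diagonal tensor with distinct $a_i$ are $e_1,\ldots,e_n$. If
$a_i=a_j$, then the entire complex line through $e_i$ and $e_j$ consists of
eigenpoints. It remains to show that $\phi$ is diagonal if all its eigenpoints
are real.

A complex variety of positive dimension has non-real points, so $X_\phi$ is a
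finite complete intersection. Let $m_p\geq1$ be its multiplicity at
$(p,\lambda_p)$. When regular tensors converge to $\phi$, exactly $m_p$ of their
eigenpoints converge to $p$. Since $h(p)\neq 0$, we can pass to the limit in
(\ref{eq:identity}), with the term for $p$ weighted by $m_p$. For $i\neq j$ this
gives
\[ \sum_p m_p\,\frac{p_i^2\,p_j^{d-2}}{h(p)}\,\,=\,\,0 . \]
All summands are non-negative, so every eigenpoint is a coordinate point. The
diagonal entries of (\ref{eq:identity}) then show that each $e_i$ is an
eigenpoint, of multiplicity $(d-1)^{n-1}$.

Let $\lambda$ be the eigenvalue of $e_n$, and put $F=\phi-\lambda h$. By Euler's
relation, $X_\phi$ is isomorphic near $e_n$ to the critical scheme of $F/h$. The
Milnor number does not change when we multiply by a unit. So the equations
$\partial F/\partial x_1=\cdots=\partial F/\partial x_{n-1}=0$ have an isolated
solution at $e_n$, whose multiplicity is the B\'ezout number $(d-1)^{n-1}$. They
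have no other solution in $\PP^{n-1}$, because every connected component of an
intersection contributes positively to the B\'ezout number
\cite[\S\S 12.2--12.3]{Ful}.

Consider the family $f_t=F(x_1,\ldots,x_{n-1},t)$. We have just seen that the form
$f_0$ has an isolated singularity at the origin. Its Milnor number is therefore
$(d-1)^{n-1}$. The same holds for $t\neq0$, since $f_t$ is a rescaling of $f_1$.
By Greuel's theorem, $f_t$ has multiplicity $d$ for small $t$. This means that
$F$ does not involve $x_n$. Hence $x_n^d$ is the only monomial in $\phi$ that can
contain $x_n$. The same applies to every variable, so $\phi$ is diagonal.
\end{proof}

\section{Right angles}

From now on we take $\ell=1$. By an {\em eigenconfiguration} we mean a set $Z$ of
$D$ distinct points that is the set of all E-eigenpoints of some
$\psi\in(S_{d-1})^n$. For $n=3$, these sets are described geometrically in
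\cite[Theorem 5.1]{ASS} when $d=3$, and by Beorchia, Galuppi and Venturello
\cite{BGV1} for all $d$. The known tests for symmetry when $n\geq3$ are linear
conditions on suitably chosen generators of the ideal $I_Z$; see
\cite[Proposition 5.3]{ASS} and \cite[\S3]{BGV2}. We give a geometric test, in
terms of the Laplace operator $\Delta=\sum_i\partial^2/\partial x_i^2$.

\begin{theorem}\label{thm:angles}
Let $n\geq3$ and $d\geq2$. An eigenconfiguration $Z$ comes from a symmetric
tensor if and only if the following holds at each $p\in Z$:
\begin{equation}\label{eq:laplace}
 \hbox{if $F\in S_d$ vanishes on $Z$ and is singular at $p$, then }\ \Delta F(p)=0 .
\end{equation}
\end{theorem}

The proof shows that, for $n=3$, exactly one curve of degree $d$ passes through
$Z$ and is singular at $p$. If the tensor and $p$ are real, then we can draw this
curve on the unit sphere. Condition (\ref{eq:laplace}) says that it has either two
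perpendicular branches or a point of multiplicity at least three at $p$.

\begin{example}[$n=3$]
For $d=2$, the set $Z$ is a triangle, and the conic singular at $p$ consists of
the two sides through $p$. We recover the orthogonality of eigenvectors. For
$d=3$, the tensor $xyz$ has the seven eigenpoints $e_1,e_2,e_3$ and
$(1:\pm1:\pm1)$. The cubic singular at $e_3$ is $z(x^2-y^2)$, and its branches
are perpendicular. The cubic singular at $(1:1:1)$ is $(x-y)(y-z)(z-x)$, and it
has a triple point. Replacing $x$ by $2x$ gives another eigenconfiguration. It
does not come from a symmetric tensor, since $z(4x^2-y^2)$ violates
(\ref{eq:laplace}).
\end{example}

We recall the algebra of $Z$ from \cite[\S2]{BGV2}. The $2\times2$-minors in
(\ref{eq:rank}) are the coordinates of $\x\wedge\psi$. They generate a saturated
ideal of degree $D$, which must be $I_Z$, and the Eagon--Northcott complex is its
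minimal free resolution. Thus the minors form a basis of $(I_Z)_d$, and no
non-zero form of lower degree vanishes on $Z$. If $d\geq3$, then their linear
syzygies are spanned by the coordinates of $\x\wedge(\x\wedge\psi)=0$.

Let ${\rm curl}(\psi)$ be the $2$-vector with coordinates
$\partial_i\psi_j-\partial_j\psi_i$. The next lemma is due to Beorchia, Galuppi
and Venturello \cite[\S3]{BGV2}. We include their short argument.

\begin{lemma}\label{lem:curl}
Let $n\geq3$. We have $\psi=\nabla\phi+g\,\x$ for some forms $\phi$ and $g$ if and
only if $\,\x\wedge{\rm curl}(\psi)=0$.
\end{lemma}

\begin{proof}
Put $\alpha=\sum\psi_i\,{\rm d}x_i$ and $\theta=\sum x_i\,{\rm d}x_i$. The condition
reads $\theta\wedge {\rm d}\alpha=0$, and it is clearly necessary. Assume it holds.
The Koszul complex gives ${\rm d}\alpha=\theta\wedge\beta$, where $\beta$ is zero or
has coefficients of smaller degree than $\alpha$. Then
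$\theta\wedge {\rm d}\beta=0$. By induction on the degree,
$\beta={\rm d}g+g'\theta$. Hence $\alpha+g\theta$ is closed, so it is exact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:angles}]
Let $\psi$ be any tuple with eigenconfiguration $Z$. The forms in $(I_Z)_d$ are
$F_\xi=\x^T\xi\,\psi$, where $\xi$ is a skew-symmetric matrix. Let $p\in Z$ with
$\psi(p)=\lambda p$, and let $J$ be the Jacobian matrix of $\psi$ at $p$. The
differential of $F_\xi$ at $p$ is $p^T\xi\,(J-\lambda)$. Since $Z$ is reduced,
$J-\lambda$ induces an automorphism of $\CC^n/\CC p$. Also, $p^T\xi\,p=0$. Hence
$F_\xi$ is singular at $p$ if and only if $p^T\xi=0$. In that case
\[
 \Delta F_\xi(p)\,\,=\,\,2\sum_{i,j}\xi_{ij}\,\partial_i\psi_j(p)+p^T\xi\,\Delta\psi(p)
 \,\,=\,\,\sum_{i,j}\xi_{ij}\,(\partial_i\psi_j-\partial_j\psi_i)(p).
\]
The annihilator of $\{\xi: p^T\xi=0\}$ under this pairing is $p\wedge\CC^n$. So
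(\ref{eq:laplace}) holds if and only if $\x\wedge{\rm curl}(\psi)$ vanishes at $p$.

If $Z$ comes from a symmetric tensor, then we take $\psi$ to be its gradient, and
(\ref{eq:laplace}) follows. Conversely, suppose (\ref{eq:laplace}) holds on $Z$.
The coordinates of $\x\wedge{\rm curl}(\psi)$ have degree $d-1$ and vanish on $Z$,
so they are zero. Lemma \ref{lem:curl} gives $\psi=\nabla\phi+g\,\x$, and $Z$ is
the eigenconfiguration of $\phi$.
\end{proof}

\section{Compatibility in every format}

Contracting $A$ with $\x$ in all indices except the $k^{\rm th}$ gives a tuple
$\psi^{[k]}$. A generic tensor thus has $d$ eigenconfigurations. The closure of
the set of these $d$-tuples is the {\em eigencompatibility variety}
${\rm EC}_{n,d}$ of \cite[\S3]{ASS}. That paper treats matrices and binary
tensors, and it conjectures a formula for ${\rm dim}({\rm EC}_{2,d})$. The
dimension and equations in general are asked for in \cite[Problem 11]{Ges}.
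Throughout this section, $d\geq3$ and $q=x_1^2+\cdots+x_n^2$.

\begin{theorem}\label{thm:compat}
Let $Z_1,\ldots,Z_d$ be eigenconfigurations, given by tuples
$\omega_1,\ldots,\omega_d$ in $(S_{d-1})^n$. They are the $d$ eigenconfigurations
of one tensor if and only if there are non-zero scalars $c_1,\ldots,c_d$ such that
\begin{itemize}
\item[(i)] the $d$ forms $c_k\,\x\cdot\omega_k$ are congruent modulo $q$, and
\item[(ii)] $c_1\omega_1+\cdots+c_d\omega_d=\nabla\phi+g\,\x$ for some forms
$\phi$ and $g$.
\end{itemize}
\end{theorem}

For $n\geq3$, Lemma \ref{lem:curl} turns (ii) into
$\sum_k c_k\,\x\wedge{\rm curl}(\omega_k)=0$. Compatibility is therefore decided by
the kernel of one explicit matrix with $d$ columns.

To state the dimensions, we write $s_j={\rm dim}(S_j)=\binom{n+j-1}{j}$, and we set
$\pi=1$ for even $d$ and $\pi=0$ for odd $d$. As in \cite{ASS}, let $K_{n,d}$ be
the space of tensors with $\x\wedge\psi^{[k]}=0$ for all $k$.

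\begin{corollary}\label{cor:dim}
Let $\,r=(d-1)(n\,s_{d-1}-s_d)+s_d-\pi$. The variety ${\rm EC}_{n,d}$ is rational
of dimension $r-1$, and the space $K_{n,d}$ has dimension $n^d-r$.
\end{corollary}

\begin{example}[$n=2$]
Here $Z_k$ is the zero set of a binary form $f_k$ of degree $d$. Condition (i)
says that the vector $c_k\bigl(f_k(1,i),f_k(1,-i)\bigr)$ does not depend on $k$. By
\cite[Theorem 2.7]{ASS}, condition (ii) is empty for odd $d$, and it reads
$\Delta^{d/2}(\sum c_kf_k)=0$ for even $d$. We find
\[
 {\rm dim}({\rm EC}_{2,d})\,=\,d^2-d+1-\pi
 \quad\hbox{and}\quad {\rm dim}(K_{2,d})\,=\,2^d-d^2+d-2+\pi .
\]
For $d=3,4,5$ these are $7,12,21$ and $0,3,10$, as computed in \cite{ASS}. The
number $e={\rm dim}(K_{2,d})+d(d+1)-2^d$ equals $2d-2+\pi$. Hence
${\rm dim}({\rm EC}_{2,d})=d^2-(e-d+1)$, which is \cite[Conjecture 3.7]{ASS}.
\end{example}

We prepare the proofs with two lemmas. Let $U$ be the quotient of $(S_{d-1})^n$ by
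the subspace $S_{d-2}\cdot\x$, which is the kernel of $\psi\mapsto\x\wedge\psi$.
The first lemma goes back to G\'omez-Mont and Kempf \cite{GK}, in the language of
foliations.

\begin{lemma}\label{lem:unique}
An eigenconfiguration determines its class in $U$ up to scaling.
\end{lemma}

\begin{proof}
Let $\psi$ and $\psi'$ have the same eigenconfiguration $Z$. Their minors are two
bases of $(I_Z)_d$, so $\x\wedge\psi'=L(\x\wedge\psi)$ for an automorphism $L$ of
$\bigwedge^2\CC^n$. We must show that $L$ is scalar. This is clear for $n=2$. For
$n\geq3$, the coordinates of $\x\wedge L(\x\wedge\psi)=0$ are linear syzygies of
the minors. By the description of these syzygies in Section 4, the equation
$v\wedge\xi=0$ implies $v\wedge L\xi=0$, for all $v\in\CC^n$ and
$\xi\in\bigwedge^2\CC^n$. Hence $L(v\wedge w)$ is a multiple of $v\wedge w$. The
decomposable $2$-vectors form an irreducible variety, so they lie in a single
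eigenspace of $L$. They span $\bigwedge^2\CC^n$, so $L$ is scalar.
\end{proof}

Let $G\subseteq U$ be the space of classes of gradients. The class of $\nabla\phi$
is zero if and only if $\phi$ is invariant under rotations, that is, a scalar
multiple of a power of $q$. Hence ${\rm dim}(G)=s_d-\pi$. The rule
$\psi\mapsto\x\cdot\psi$ defines a surjective map
$\sigma:U\to S_d/qS_{d-2}$. Each class in its kernel has a unique representative
in the space
\[ U_0\,=\,\{\psi\in(S_{d-1})^n\,:\,\x\cdot\psi=0\},\qquad\hbox{of dimension}\ \ n\,s_{d-1}-s_d. \]

\begin{lemma}\label{lem:image}
The image of the linear map $(\CC^n)^{\otimes d}\to U^d$ that sends $A$ to the
classes of $\psi^{[1]},\ldots,\psi^{[d]}$ has dimension $r$. It equals
\[
 \Lambda\,=\,\bigl\{(u_1,\ldots,u_d)\in U^d\,:\,\sigma(u_1)=\cdots=\sigma(u_d),\ \
 u_1+\cdots+u_d\in G\bigr\}.
\]
\end{lemma}

\begin{proof}
For any tensor $A$, the form $\phi=A(\x,\ldots,\x)$ satisfies
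\begin{equation}\label{eq:modes}
 \x\cdot\psi^{[k]}=\phi\ \ \hbox{for all $k$},\qquad\hbox{and}\qquad
 \psi^{[1]}+\cdots+\psi^{[d]}=\nabla\phi .
\end{equation}
So the image lies in $\Lambda$. Subtracting the average of the $u_k$ from each
$u_k$ shows that $\Lambda$ is the direct sum of the diagonal copy of $G$ and
\[ \Lambda_0\,=\,\{(\omega_1,\ldots,\omega_d)\in U_0^d\,:\,\omega_1+\cdots+\omega_d=0\}. \]
This gives ${\rm dim}(\Lambda)=r$. The first summand is the image of the symmetric
tensors.

Now fix an element of $\Lambda_0$. Let $A_k$ be the tensor that is symmetric in
all indices except the $k^{\rm th}$ and whose $k^{\rm th}$ contraction is
$\omega_k$. Its other $d-1$ contractions are equal to each other. By
(\ref{eq:modes}) with $\phi=0$, each of them is $-\omega_k/(d-1)$. The
$j^{\rm th}$ contraction of $A_1+\cdots+A_d$ is therefore
$\omega_j-\frac1{d-1}\sum_{k\neq j}\omega_k=\frac d{d-1}\,\omega_j$. Hence
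$\Lambda_0$ lies in the image as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compat} and Corollary \ref{cor:dim}]
By Lemma \ref{lem:unique}, a tensor has the eigenconfigurations $Z_1,\ldots,Z_d$
if and only if its image in $U^d$ is $(c_1\omega_1,\ldots,c_d\omega_d)$ for some
non-zero $c_k$. Conditions (i) and (ii) express that this vector lies in
$\Lambda$. So the theorem follows from Lemma \ref{lem:image}.

The kernel of the map in that lemma is $K_{n,d}$, which gives its dimension. The
variety ${\rm EC}_{n,d}$ is dominated by $\PP(\Lambda)$. At a generic point of
$\Lambda$, the common value $\sigma(u_k)$ is non-zero. Then
$(c_1u_1,\ldots,c_du_d)\in\Lambda$ forces $c_1=\cdots=c_d$. Thus the map
$\PP(\Lambda)\dashrightarrow{\rm EC}_{n,d}$ is birational.
\end{proof}

Finally, \cite[\S3]{ASS} asks which sets can be all $d$ eigenconfigurations of a
tensor at once. Apart from symmetry, there is exactly one way for this to happen.

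\begin{corollary}
The eigenconfiguration $Z$ of a tuple $\omega$ is the common value of all $d$
eigenconfigurations of some tensor if and only if $Z$ comes from a symmetric
tensor or $q$ divides $\x\cdot\omega$.
\end{corollary}

\begin{proof}
We apply Theorem \ref{thm:compat} with all $\omega_k=\omega$. If $q$ divides
$\x\cdot\omega$, then any non-zero scalars with sum zero satisfy (i) and (ii).
Otherwise, (i) holds if and only if the $c_k$ are equal. By Lemma
\ref{lem:unique}, condition (ii) then says that $Z$ comes from a symmetric tensor.
\end{proof}

\end{document}
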